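\documentclass[10pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\WO}{W_n\Omega}
\newcommand{\MW}{\underline{\mathrm{M}}W_n\Omega^i}
\newcommand{\MCor}{\underline{\mathrm{M}}\mathrm{Cor}^{\Q}}
\newcommand{\MDM}{\underline{\mathrm{M}}\mathrm{DM}^{\mathrm{eff}}}
\newcommand{\cube}{\overline{\square}}
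\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Hodge-Witt sheaves with modulus via Kummer coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shiho's theorem that the Hodge-Witt sheaves extend to blow-up invariant sheaves on modulus pairs. We measure the pole of a Hodge-Witt form by the Teichm\"uller lifts which make it regular, and show that this can be tested on Kummer coverings of degree prime to $p$. The theorem then follows from classical properties of Hodge-Witt sheaves without modulus.
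\end{abstract}

\tableofcontents

\section{Introduction: modulus pairs and pole orders}

This article gives a new proof of the main theorem of Shiho \cite{S24}, which constructs Hodge-Witt sheaves with modulus and establishes their blow-up invariance. We begin with the notions needed to state it, following Kahn-Miyazaki-Saito-Yamazaki \cite{KMSY21} and Koizumi \cite[\S 2]{K23}.

Fix a perfect field $k$ of characteristic $p>0$ and integers $n\geq 1$, $i\geq 0$. We write $\Sm$ for the category of smooth separated $k$-schemes of finite type and $\Cor$ for the category of finite correspondences between them. Sheaves on $\Cor$ and cohomology groups are taken in the Nisnevich topology. On a sheaf on $\Cor$, the transposed graph of a finite flat morphism $f$ acts as a trace map, written $f_*$ or $\Tr$, and $f_*f^*=\deg f$.

A \emph{modulus pair} $\fX=(X,D_X)$ consists of a separated $k$-scheme $X$ of finite type and an effective $\Q$-Cartier divisor $D_X$ whose complement $X^\circ$ is smooth. It is \emph{log smooth} if $X$ is smooth and $|D_X|$ has simple normal crossings. We identify $X\in\Sm$ with $(X,0)$ and put
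\[
\cube=(\PP^1,\infty),\qquad \fX\otimes\fY=(X\times Y,\ \pr_1^*D_X+\pr_2^*D_Y).
\]
Modulus pairs form a category $\MCor$. A morphism $\fX\to\fY$ is a finite correspondence from $X^\circ$ to $Y^\circ$ such that the closure in $X\times Y$ of each component is proper over $X$, and $\pr_1^*D_X\geq\pr_2^*D_Y$ holds on the normalization of this closure. For example, a finite flat $f:Y\to X$ with $D_Y=f^*D_X$ gives morphisms in both directions. A sheaf on $\MCor$ is an additive presheaf $G$ such that $G_{\fX}:U\mapsto G(U,D_X|_U)$ is a sheaf on $X_{\Nis}$ for every $\fX$. Koizumi found the following criterion for blow-up invariance.

\begin{thm}[{Koizumi \cite[Thm.~1.4]{K23}}]\label{thm:koizumi}
Suppose that a sheaf $G$ on $\MCor$ has the following properties for every log smooth $\fX$.
\begin{enumerate}
\item[$(1)$] $($Cohomological cube invariance$)$ $R\Gamma(X,G_{\fX})\to R\Gamma(X\times\PP^1,G_{\fX\otimes\cube})$ is an isomorphism.
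\item[$(2)$] $($Affine vanishing property$)$ $R^j\pr_{1,*}G_{\fX\otimes(\Af^1,E_1)\otimes\cdots\otimes(\Af^1,E_s)}=0$ for all $j>0$ and all effective $\Q$-divisors $E_1,\dots,E_s$ on $\Af^1$.
\item[$(3)$] $($Left continuity$)$ $\varinjlim_{\epsilon\to0}G(X,(1-\epsilon)D_X)\to G(\fX)$ is an isomorphism.
\end{enumerate}
Then $G$ is blow-up invariant: if $\fX$ is log smooth and $\varphi:X'\to X$ is the blow-up along a smooth $Z\subseteq|D_X|$ having simple normal crossings with $|D_X|$, then $R\Gamma(X,G_{\fX})\to R\Gamma(X',G_{(X',\varphi^*D_X)})$ is an isomorphism.
\end{thm}

Sheaves on $\MCor$ can be built from local data. Let $\Phi$ be the class of discrete valuation fields $L\cong\Frac\cO^{\mathrm h}_{X,x}$, where $x$ is a point of codimension one of some $X\in\Sm$. Write $O_L$ for the valuation ring and $v_L$ for the normalized valuation. A \emph{ramification filtration} on a sheaf $G$ on $\Cor$ assigns to each $L\in\Phi$ an increasing filtration $\{\Fil_rG(L)\}_{r\in\Q_{\geq0}}$, in such a way that $G(O_L)$ maps into $\Fil_0G(L)$ and
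\begin{equation}\label{eq:trace}
\Tr_{L'/L}(\Fil_rG(L'))\subseteq\Fil_{r/e}G(L)
\end{equation}
for every finite extension $L'/L$ of ramification index $e$. By a \emph{test map} for $\fX$ we mean a $k$-morphism $\rho:\Spec O_L\to X$, with $L\in\Phi$, which sends $\Spec L$ into $X^\circ$. By \cite[Lem.~2.5]{K23}, the formula
\[
G_{\Fil}(\fX)=\{\omega\in G(X^\circ)\mid \rho^*\omega\in\Fil_{v_L(\rho^*D_X)}G(L)\text{ for all test maps }\rho\}
\]
defines a sheaf on $\MCor$.

Koizumi's filtrations on $\Omega^i$ and $W_n\cO$ \cite[Def.~4.1, 4.8]{K23} have $\Fil_0G(L)=G(O_L)$ and, for $r>0$,
\begin{align}
\Fil_r\Omega^i(L)&=t^{1-\lceil r\rceil}\,\Omega^i_{O_L}(\log t),\label{eq:hodge}\\
\Fil_rW_n\cO(L)&=\{z\in W_n(L)\mid [t]^{\lceil r\rceil-1}F^{n-1}(z)\in W_n(O_L)\}.\label{eq:witt}
\end{align}
Here $t$ is a uniformizer, $[-]$ is the Teichm\"uller lift, and $F$ in \eqref{eq:witt} raises each Witt component to the $p$-th power. He showed that Theorem \ref{thm:koizumi} applies to both of the resulting sheaves. For Hodge sheaves in characteristic zero, blow-up invariance had been obtained earlier by Kelly-Miyazaki \cite{KM23a}, \cite{KM23b}. The theorem we prove is Shiho's common generalization of Koizumi's two results.

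\begin{thm}[{Shiho \cite[Thm.~1.4]{S24}}]\label{thm:main}
$(1)$ The sheaf $\WO^i$ carries a ramification filtration which is \eqref{eq:hodge} for $n=1$ and \eqref{eq:witt} for $i=0$.\\
$(2)$ The associated sheaf $\MW=(\WO^i)_{\Fil}$ on $\MCor$ has the properties $(1)$, $(2)$, $(3)$ of Theorem \ref{thm:koizumi}. In particular, it is blow-up invariant.
\end{thm}

Shiho defines the filtration by log crystalline cohomology sheaves with poles. His proof requires an analysis of the structure of these sheaves, and the compatibility of the Illusie-Raynaud isomorphism with pushforward maps. Our definition is the following: a form $\omega\in\WO^i_L$ has pole order at most $c$ if $[g]\omega$ is regular for every $g$ of valuation at least $c$ in \emph{every} finite extension of $L$. With this definition, \eqref{eq:trace} follows from the linearity of the trace. On the other hand, it is enough to test \emph{one} element $g$ in one extension of degree prime to $p$. Consequently, for log smooth $\fX$, the sheaf $\MW_{\fX}$ is locally a filtered union of subsheaves whose inclusions factor through ordinary Hodge-Witt sheaves of Kummer coverings of $X$. This removes the divisor from the problem, and what remains is a calculation on $\PP^1$. The proof needs no crystalline cohomology, no lifting to $W_n(k)$ and no logarithmic de Rham-Witt complex, and it uses no result of \cite{S24}.

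The ingredients have precedents. Twists by Teichm\"uller lifts of equations of a divisor appear in Jannsen-Saito-Zhao \cite{JSZ18} and Tanaka \cite{T17}. Treating a $\Q$-divisor on a Kummer covering is the familiar covering trick from vanishing theorems \cite{EV92}. Descending along a covering by the trace is standard; in the present context it occurs in \cite[\S 3]{K23} and \cite{MRS26}. Koizumi already deduces \eqref{eq:trace} for $\Omega^i$ from a regularity test and the projection formula \cite[Lem.~4.2--4.4]{K23}. Filtrations of $\WO^i_L$ defined by generators have been studied, with a view to duality and ramification theory, by Ren-R\"ulling \cite{RR24} and Krishna-Majumder \cite{KrM26}. We do not use their structure theorems.

As in \cite[Cor.~1.5]{S24}, the theorem gives a representability result in the category $\MDM$ of \cite{KMSY22}. For representability in a motivic homotopy category, see \cite[\S 7]{KMS25}.

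\begin{cor}
If $k$ admits resolution of singularities {\rm\cite[Def.~5.1]{K23}}, then the cohomology $R\Gamma(X,\MW_{\fX})$ of log smooth pairs with integral divisor is represented by an object of $\MDM$.
\end{cor}

\begin{proof}
Theorem \ref{thm:main} allows us to apply \cite[Lem.~5.3]{K23}.
\end{proof}

Section 2 contains the whole proof of Theorem \ref{thm:main}. The Appendix, on which that proof does not depend, shows that our filtration is equal to Shiho's.

\section{Proofs}

We put $q=p^{n-1}$. The letter $m$ always denotes a positive integer prime to $p$, so that $m$ acts invertibly on $\WO^i$. Besides the usual identities between $F$, $V$ and $d$, we use the following classical facts.

\begin{enumerate}
\item[(A)] The differential graded ring $\WO^\bullet_A$ is generated by $W_n(A)$ and commutes with filtered colimits in $A$. The sheaf $\WO^i_X$ is quasi-coherent on $W_nX$ and compatible with \'etale base change, so it has no higher Nisnevich cohomology when $X$ is affine \cite[I \S1]{I79}.

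\item[(B)] The Zariski sheaf $\WO^i_X$ has a finite filtration, functorial in $X\in\Sm$, with graded pieces of the form $\Omega^j_X$ or $d\Omega^j_X$. Indeed, the kernel of $W_{s+1}\Omega^i\to W_s\Omega^i$ is an extension of $\Omega^{i-1}/Z_s$ by $\Omega^i/B_s$ \cite[I Cor.~3.9]{I79}, and the Cartier operator gives $Z_s\Omega^j/B_s\Omega^j\cong\Omega^j$ and $Z_s\Omega^j/Z_{s+1}\Omega^j\cong d\Omega^j$.

These pieces are vector bundles when $\cO_X$ acts through Frobenius. Hence restriction to a dense open $U\subseteq X$ is injective on $\WO^i$, and it is bijective if $X\setminus U$ has codimension at least two. With Nisnevich excision this gives \emph{purity}: a section over $U$ extends to $X$ if it extends to $\cO^{\mathrm h}_{X,x}$ for every $x\notin U$ of codimension one.

\item[(C)] $\WO^i$ is a sheaf on $\Cor$, and the trace along a finite flat morphism $Y\to X$ in $\Sm$ is $W_n\cO_X$-linear (\cite[App.~B]{KSY16}, \cite[\S2]{CR12}).
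\end{enumerate}

For $L\in\Phi$, we call the elements of $\WO^i_{O_L}\subseteq\WO^i_L$ \emph{regular}. A finite extension $N$ of $L$ again belongs to $\Phi$, and $\Spec O_N\to\Spec O_L$ is a limit of finite flat morphisms in $\Sm$. So both the pullback $\omega\mapsto\omega_N$ and the trace $\Tr_{N/L}$ preserve regular forms. We keep the notation $v_L$ for the unique $\Q$-valued extension of $v_L$ to $N$.

\begin{defn}\label{def:fil}
For $L\in\Phi$ and $c\in\Q_{\geq0}$, let $P_c(L)$ be the group of those $\omega\in\WO^i_L$ such that $[g]\omega_N$ is regular for every finite extension $N/L$ and every $g\in N$ with $v_L(g)\geq c$. Put
\[
\Fil_0\WO^i_L=P_0(L)=\WO^i_{O_L},\qquad
\Fil_r\WO^i_L=\bigcup_{0\leq c<r/q}P_c(L)\quad(r>0).
\]
\end{defn}

The groups $P_c(L)$ increase with $c$, so this is an increasing filtration by subgroups. The following lemma makes it computable.

\begin{lem}\label{lem:test}
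Let $K/L$ be a finite extension of degree prime to $p$, let $0\neq f\in O_K$ and let $\omega\in\WO^i_L$. If $[f]\omega_K$ is regular, then $\omega\in P_{v_L(f)}(L)$.
\end{lem}

\begin{proof}
Take a finite extension $N/L$ and $g\in N$ with $v_L(g)\geq v_L(f)$. The algebra $K\otimes_LN$ is a product of fields whose degrees over $N$ add up to $[K:L]$. So one of them, say $N'$, has degree prime to $p$ over $N$. Since $g/f\in O_{N'}$, the form $[g]\omega_{N'}=[g/f][f]\omega_{N'}$ is regular. Its trace $[N':N]\cdot[g]\omega_N$ is then regular, and so is $[g]\omega_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $L'/L$ be a finite extension of ramification index $e$. To obtain \eqref{eq:trace}, we show that $\Tr_{L'/L}$ sends $P_c(L')$ into $P_{c/e}(L)$. Take $\omega\in P_c(L')$, a finite extension $N/L$ and $g\in N$ with $v_L(g)\geq c/e$. Let $N_j$ be the residue fields of the local factors of $L'\otimes_LN$, and let $\ell_j$ be the lengths of these factors. The composition law of $\Cor$ and (C) give
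\[
[g]\,(\Tr_{L'/L}\,\omega)_N=\sum_j\ell_j\,\Tr_{N_j/N}\bigl([g]\,\omega_{N_j}\bigr).
\]
In $N_j$ we have $v_{L'}(g)=e\,v_L(g)\geq c$, so every term on the right is regular. Thus $\Fil$ is a ramification filtration.

Let $i=0$ and $r>0$. For $z=(z_0,\dots,z_{n-1})\in W_n(L)$ we have $[g]z=(g^{p^s}z_s)_s$. Hence $z\in P_c(L)$ if and only if $v_L(z_s)\geq-p^sc$ for all $s$. Therefore $z\in\Fil_r$ if and only if $p^{n-1-s}v_L(z_s)>-r$, or equivalently $p^{n-1-s}v_L(z_s)\geq1-\lceil r\rceil$, for all $s$. This is \eqref{eq:witt}, because the components of $[t]^{\lceil r\rceil-1}F^{n-1}(z)$ are $t^{p^s(\lceil r\rceil-1)}z_s^{q}$.

Let $n=1$ and $r>0$. For $0\neq\omega\in\Omega^i_L$, let $\nu$ be the least integer with $t^\nu\omega\in\Omega^i_{O_L}(\log t)$. Put $K=L(u)$ with $u^m=t$. As $\dlog t=m\dlog u$, a basis of $\Omega^i_{O_L}(\log t)$ is also a basis of $\Omega^i_{O_K}(\log u)$. The inclusions
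\[
u\,\Omega^i_{O_K}(\log u)\subseteq\Omega^i_{O_K}\subseteq\Omega^i_{O_K}(\log u)
\]
then show that $u^a\omega_K$ is regular if $a/m>\nu$ and is not regular if $a/m<\nu$. The fractions $a/m$ are dense in $\Q$. So, by Definition \ref{def:fil} and Lemma \ref{lem:test}, $\omega\in\Fil_r$ if and only if $\nu<r$, that is, $\nu\leq\lceil r\rceil-1$. This is \eqref{eq:hodge}.
\end{proof}

From now on we write $\cM$ for the sheaf $\MW$ on $\MCor$. Note that $\cM(X)=\WO^i(X)$ for $X\in\Sm$. Our next task is to describe $\cM$ on log smooth pairs.

We call a pair $\fX$ \emph{principal} if $X=\Spec A$ is smooth and we are given an expression
\[
D_X=\sum_{j=1}^lr_j\dv(x_j)\qquad(r_j\in\Q_{>0},\ x_j\in A)
\]
such that, at each point of $X$, the $x_j$ vanishing there have linearly independent differentials. A log smooth pair is Zariski locally principal. Tensor products and affine \'etale pullbacks of principal pairs are principal. Every pair $(\Af^1,E)$ is principal, since $k$ is perfect. For a principal pair we put
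\[
\pi_m:X_m=\Spec A[y_1,\dots,y_l]/(y_j^m-x_j)_j\lra X,\qquad f_m=\prod_jy_j^{a_j},
\]
where $a_j\geq0$ is the largest integer strictly less than $mr_j/q$. The scheme $X_m$ is smooth by the Jacobian criterion. The map $\pi_m$ is finite flat of degree $m^l$ and is \'etale on $X_m^\circ=\pi_m^{-1}(X^\circ)$. Since $qa_j<mr_j$, any test map $\rho$ for $(X_m,\pi_m^*D_X)$, with valuation $v$, satisfies
\begin{equation}\label{eq:ineq}
v(\rho^*f_m)<v(\rho^*\pi_m^*D_X)/q\qquad\text{unless $\rho$ factors through $X_m^\circ$.}
\end{equation}

\begin{prop}\label{prop:local}
For a principal pair $\fX$ and $\omega\in\WO^i(X^\circ)$, the following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $\omega\in\cM(\fX)$.
\item[{\rm(b)}] $[f_m]\pi_m^*\omega$ extends to $X_m$ for all sufficiently large $m$.
\item[{\rm(c)}] $[f_m]\pi_m^*\omega$ extends to $X_m$ for some $m$.
\end{enumerate}
\end{prop}

\begin{proof}
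Assume (a). Let $\xi$ be a generic point of $\dv(x_j)$ and put $L=\Frac\cO^{\mathrm h}_{X,\xi}$. Then $x_j$ is a uniformizer of $L$ and the other $x_{j'}$ are units, so $\omega_L\in P_c(L)$ for some $c<r_j/q$. As $a_j/m\geq r_j/q-1/m$, for large $m$ we have $a_j/m\geq c$, simultaneously for the finitely many $\xi$. A point $\xi'\in X_m\setminus X_m^\circ$ of codimension one lies over such a $\xi$. The field $N=\Frac\cO^{\mathrm h}_{X_m,\xi'}$ is finite over $L$, and $v_L(f_m)=a_j/m\geq c$ in $N$. So $[f_m]\omega_N$ is regular, and purity gives (b).

Clearly (b) implies (c). Assume (c), take a test map $\rho:\Spec O_L\to X$ and put $r=v_L(\rho^*D_X)$. If $r=0$, then $\rho$ factors through $X^\circ$ and $\rho^*\omega$ is regular. Let $r>0$. The \'etale $L$-scheme $\Spec L\times_XX_m$ has degree $m^l$, so it has a point whose residue field $K$ has degree prime to $p$ over $L$. Since $\pi_m$ is finite, this point extends to a map $\rho':\Spec O_K\to X_m$ over $\rho$. Put $f=\rho'^*f_m$. Then $[f](\rho^*\omega)_K$ is regular by (c), and $v_L(f)<r/q$ by \eqref{eq:ineq}. Lemma \ref{lem:test} gives $\rho^*\omega\in\Fil_r\WO^i_L$, which proves (a).
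\end{proof}

We use this to replace $\fX$ by the scheme $X_m$, which carries no divisor. For principal pairs $\fX$ and $\fT$, write $\pi_m$ also for $\pi_m\times\mathrm{id}_T$ and define
\begin{align*}
\sigma_m&:\WO^i(X^\circ\times T^\circ)\lra\WO^i(X_m^\circ\times T^\circ),&\sigma_m\omega&=[f_m]\,\pi_m^*\omega,\\
\tau_m&:\WO^i(X_m^\circ\times T^\circ)\lra\WO^i(X^\circ\times T^\circ),&\tau_m\eta&=m^{-l}\,\pi_{m,*}([f_m]^{-1}\eta).
\end{align*}
Then $\tau_m\sigma_m=\mathrm{id}$. Both maps commute with pullback in $T^\circ$ and with \'etale pullback in $X$.

\begin{lem}\label{lem:retract}
$(1)$ If $\omega\in\cM(\fX\otimes\fT)$, then $\sigma_m\omega\in\cM(X_m\otimes\fT)$ for all sufficiently large $m$.\\
$(2)$ For every $m$, the map $\tau_m$ sends $\cM(X_m\otimes\fT)$ into $\cM(\fX\otimes\fT)$.
\end{lem}

\begin{proof}
(1) The principal pairs $\fX\otimes\fT$ and $X_m\otimes\fT$ have the same $m$-th covering $X_m\times T_m$. Condition (b) of Proposition \ref{prop:local} for $\omega$ therefore gives condition (c) for $\sigma_m\omega$.

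(2) Put $\fY=(X_m,\pi_m^*D_X)\otimes\fT$. Since $\cM$ is a presheaf on $\MCor$, the trace $\pi_{m,*}$ sends $\cM(\fY)$ into $\cM(\fX\otimes\fT)$. So we only need $[f_m]^{-1}\eta\in\cM(\fY)$ for $\eta\in\cM(X_m\otimes\fT)$. Let $\rho:\Spec O_L\to X_m\times T$ be a test map for $\fY$, let $r$ and $r'$ be the multiplicities of the pullbacks of $D_X$ and $D_T$, and put $h=\rho^*f_m$. We have $\rho^*\eta\in\Fil_{r'}\subseteq P_{r'/q}(L)$, and Definition \ref{def:fil} shows that $[h]^{-1}P_c(L)\subseteq P_{c+v_L(h)}(L)$ for all $c$. By \eqref{eq:ineq}, either $v_L(h)=r=0$ or $v_L(h)<r/q$. In both cases $[h]^{-1}\rho^*\eta\in\Fil_{r+r'}$.
\end{proof}

It remains to look at the projective line. The next lemma involves no modulus and is part of the projective bundle formula of Gros \cite{G85}. We include a proof; the computation in (2) is the usual one (cf.\ \cite{HM04}).

\begin{lem}\label{lem:P1}
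Let $B$ be a smooth $k$-algebra.\\
$(1)$ A section of $\WO^i$ over $\PP^1_B$ is zero if its pullback along the zero section is zero.\\
$(2)$ $\WO^i_{B[t,t^{-1}]}=\WO^i_{B[t]}+\WO^i_{B[t^{-1}]}+\WO^{i-1}_B\dlog[t]$.
\end{lem}

\begin{proof}
(1) The assertion holds for $\Omega^j$, because $\Omega^j(\PP^1_B)=\Omega^j_B$. It passes to subsheaves and to extensions of sheaves on $\Sm$, so it holds for $\WO^i$ by (B).

(2) Let $C_s\subseteq W_s\Omega^\bullet_{B[t,t^{-1}]}$ be the subring generated by $W_s\Omega^\bullet_B$, $[t]^{\pm1}$ and $\dlog[t]$. The system $(C_s)_s$ is stable under $d$ and $F$. For $s\geq s'$ we have
\[
V^s(x)\,V^{s'}(y)=p^{s'}V^s(x\,F^{s-s'}y),\qquad V^s(x)\,dV^{s'}(y)=V^s(x\,F^{s-s'}dy).
\]
These identities and the Leibniz rule show that $\sum_{0\leq s<n}(V^sC_{n-s}+dV^sC_{n-s})$ is a differential graded subring. It contains the elements $V^s[bt^j]$, which generate $W_n(B[t,t^{-1}])$ additively, so it is all of $\WO^\bullet_{B[t,t^{-1}]}$. The right hand side of (2), taken in all degrees and lengths, contains the $C_s$ and is stable under $V$ and $d$. This proves the equality.
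\end{proof}

Cover $\cube$ by the principal pairs $\Af^1=\Spec k[t]$ and $\fU=(\Spec k[t^{-1}],\dv(t^{-1}))$, which meet in $\Gm$. By (B), all the groups in the next statement may be viewed inside $\cM(\fX\otimes\Gm)$.

\begin{prop}\label{prop:cube}
For every principal pair $\fX$,
\[
\cM(\fX\otimes\Af^1)+\cM(\fX\otimes\fU)=\cM(\fX\otimes\Gm),\qquad
\cM(\fX\otimes\Af^1)\cap\cM(\fX\otimes\fU)=\cM(\fX).
\]
\end{prop}

\begin{proof}
Suppose that the proposition holds for the schemes $X_m$. If $\omega\in\cM(\fX\otimes\Gm)$, then for large $m$ Lemma \ref{lem:retract}(1) lets us write $\sigma_m\omega=\eta_0+\eta_\infty$ with $\eta_0\in\cM(X_m\otimes\Af^1)$ and $\eta_\infty\in\cM(X_m\otimes\fU)$. By Lemma \ref{lem:retract}(2), $\omega=\tau_m\eta_0+\tau_m\eta_\infty$ is a decomposition of the required kind. Likewise, if $\omega$ lies in the intersection, then $\sigma_m\omega\in\cM(X_m)$ for large $m$, and $\omega=\tau_m\sigma_m\omega\in\cM(\fX)$.

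So we may assume that $\fX=X=\Spec B$ has no divisor. By Proposition \ref{prop:local}, a form $\omega\in\WO^i_{B[t,t^{-1}]}$ lies in $\cM(X\otimes\fU)$ if and only if
\begin{equation}\label{eq:infty}
[u]^{-a}\,\pi^*\omega\in\WO^i_{B[u^{-1}]}\quad\text{for some $m$ and some integer $a$ with $0\leq aq<m$,}
\end{equation}
where $\pi$ is the covering $t=u^m$. Since $[u]^{-1}\pi^*\dlog[t]=-m\,d[u^{-1}]$, this holds with $a=1$ and $m>q$ for all elements of $\WO^i_{B[t^{-1}]}+\WO^{i-1}_B\dlog[t]$. The first equality now follows from Lemma \ref{lem:P1}(2).

For the second, let $\omega\in\WO^i_{B[t]}$ satisfy \eqref{eq:infty}. After subtracting an element of $\WO^i_B$, we may assume that the pullback of $\omega$ to $t=0$ vanishes, and we must show that $\omega=0$. Replacing $u$ by a root of $u$ of large order prime to $p$ multiplies $m$ and $a$ by that order. So we may also assume that $(a+2)q\leq m$.

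By (A) and the decomposition $W_n(B[t])=W_n(B)\oplus W_n(tB[t])$, the form $\omega$ lies in the ideal generated by the elements $z$ and $dz$ with $z\in W_n(tB[t])$. Each component of such a $z$ is divisible by $u^{(a+2)q}$ in $B[u]$. Hence $\pi^*z=[u]^{a+2}z'$ for some $z'\in W_n(B[u])$, and $\pi^*dz$ is divisible by $[u]^{a+1}$ by the Leibniz rule. It follows that
\[
[u]^{-a}\,\pi^*\omega\in[u]\,\WO^i_{B[u]}.
\]
Together with \eqref{eq:infty}, this says that $[u]^{-a}\pi^*\omega$ is a section over $\PP^1_B$ whose pullback to $u=0$ vanishes. It is zero by Lemma \ref{lem:P1}(1). Thus $m\omega=\pi_*\pi^*\omega=0$, and so $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We start with left continuity. All the groups involved are subgroups of $\WO^i(X^\circ)$, so only surjectivity is in question. Since $X$ is quasi-compact, we may assume that $\fX$ is principal. Given $\omega\in\cM(\fX)$, choose $m$ as in Proposition \ref{prop:local}(c). The integers $a_j$, and hence $f_m$, do not change when $r_j$ is replaced by $(1-\epsilon)r_j$ for small $\epsilon>0$. So $\omega\in\cM(X,(1-\epsilon)D_X)$ by the same proposition.

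Next we show that
\begin{equation}\label{eq:acyclic}
H^j(X,\cM_{\fX})=0\qquad\text{for $j>0$ and every principal pair $\fX$.}
\end{equation}
Let $\cG_m\subseteq\cM_{\fX}$ be the subsheaf of those local sections $\omega$ for which $\sigma_m\omega$ is a section of $\pi_{m,*}\WO^i_{X_m}$. If $m$ divides $m'$, then $X_{m'}$ maps to $X_m$ and $f_m$ divides $f_{m'}$, so $\cG_m\subseteq\cG_{m'}$. Proposition \ref{prop:local}, applied to affine \'etale $X$-schemes, shows that $\cM_{\fX}$ is the filtered union of the $\cG_m$. As $X$ is noetherian, every class in $H^j(X,\cM_{\fX})$ comes from some $H^j(X,\cG_m)$. By Lemma \ref{lem:retract}(2), the inclusion of $\cG_m$ factors as
\[
\cG_m\xrightarrow{\ \sigma_m\ }\pi_{m,*}\WO^i_{X_m}\xrightarrow{\ \tau_m\ }\cM_{\fX}.
\]
The middle term has no higher cohomology by (A), because $X_m$ is affine and direct image under a finite morphism is exact for Nisnevich sheaves. This proves \eqref{eq:acyclic}.

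The two remaining properties concern the derived direct image along $\pr_1$. They can therefore be checked on the \'etale $X$-schemes on which $\fX$ becomes principal, and we may assume that $\fX$ is principal and consider global cohomology. The pair $\fX\otimes(\Af^1,E_1)\otimes\cdots\otimes(\Af^1,E_s)$ is then principal, so \eqref{eq:acyclic} gives the affine vanishing property. By \eqref{eq:acyclic} and Mayer-Vietoris, $R\Gamma(X\times\PP^1,\cM_{\fX\otimes\cube})$ is computed by the complex
\[
\cM(\fX\otimes\Af^1)\oplus\cM(\fX\otimes\fU)\lra\cM(\fX\otimes\Gm).
\]
By Proposition \ref{prop:cube} this is a resolution of $\cM(\fX)=R\Gamma(X,\cM_{\fX})$, which proves cohomological cube invariance. Blow-up invariance now follows from Theorem \ref{thm:koizumi}.
\end{proof}

\appendix

\section{Comparison with the crystalline filtration}

Here we check that the sheaf constructed above is the sheaf of \cite{S24}. For a smooth $W_n(k)$-algebra $R$, Illusie-Raynaud \cite[III (1.5)]{IR83} give an isomorphism
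\[
\theta:\WO^i_{R/pR}\overset{\cong}{\lra}H^i(\Omega^\bullet_{R}),
\]
where differentials are taken over $W_n(k)$. It is functorial in $R$, compatible with products, and sends $[x\bmod p]$ to $x^{p^n}$.

Let $L\in\Phi$ have uniformizer $t$. Then $O_L$ is a filtered union of \'etale $k[t,x_2,\dots,x_d]$-algebras $A_0$. For each of them, let $A$ be its \'etale lift over $W_n(k)[t,x_2,\dots,x_d]$, and put
\[
C_b=t^{-b}\,\Omega^\bullet_A(\log t)\ \subseteq\ C=\Omega^\bullet_{A[1/t]}.
\]
The filtration of \cite[Def.~2.6]{S24} consists of the regular forms for $r=0$. For $r>0$ it consists of the forms $\omega$ such that, for some $A_0$, the class $\theta(\omega)\in H^i(C)$ is represented by a cocycle of $C_{p\lceil r\rceil-1}$.

\begin{prop}
This filtration is equal to that of Definition \ref{def:fil}.
\end{prop}

\begin{proof}
Let $r>0$. For given $m$, put $A'=A[u]/(u^m-t)$. It is smooth over $W_n(k)$, and $\Omega^\bullet_{A'[1/u]}=\bigoplus_{j=0}^{m-1}u^jC$ as complexes.

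Suppose that $\theta(\omega)$ is represented by a cocycle $z\in C_{p\lceil r\rceil-1}$. Let $\iota$ be the contraction with $t\,\partial/\partial t$. For a cocycle $z\in C_b$, Cartan's formula gives $d\iota z\equiv-bz$ modulo $C_{b-1}$, so that $z+b^{-1}d\iota z\in C_{b-1}$ if $p\nmid b$ (this is the homotopy used in \cite[Prop.~2.4(3)]{S24}). We may therefore assume that $z\in C_{p(\lceil r\rceil-1)}$. Choose $a$ and $m$ with $\lceil r\rceil-1<aq/m<r$. Then $u^{ap^n}z$ is a cocycle in $u\,\Omega^i_{A'}(\log u)\subseteq\Omega^i_{A'}$, and it represents $\theta([u]^a\omega)$. So $[u]^a\omega$ is regular over $L(u)$, and $\omega\in\Fil_r\WO^i_L$ by Lemma \ref{lem:test}.

Conversely, let $\omega\in\Fil_r\WO^i_L$. Choose $a$ and $m$ with $aq/m<r$ such that $[u]^a\omega$ is regular over $L(u)$. For $A_0$ large enough, the pullback of $\theta(\omega)$ to $A'[1/u]$ is then represented by a cocycle in $u^{-ap^n}\Omega^i_{A'}$. The component of this cocycle in the summand $C$ represents $\theta(\omega)$. It lies in $C_{p\lceil r\rceil-1}$, because $ap^n/m<p\lceil r\rceil$.
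\end{proof}

\begin{thebibliography}{99}

\bibitem{CR12}
A.~Chatzistamatiou and K.~R\"ulling,
{\it Hodge-Witt cohomology and Witt-rational singularities},
Documenta Math. {\bf 17}(2012), 663--781.

\bibitem{EV92}
H.~Esnault and E.~Viehweg,
{\it Lectures on vanishing theorems},
DMV Seminar {\bf 20}, Birkh\"auser, 1992.

\bibitem{G85}
M.~Gros,
{\it Classes de Chern et classes de cycles en cohomologie de Hodge-Witt logarithmique},
M\'em. Soc. Math. France {\bf 21}(1985), 1--87.

\bibitem{HM04}
L.~Hesselholt and I.~Madsen,
{\it On the de Rham-Witt complex in mixed characteristic},
Ann. Sci. E.N.S. {\bf 37}(2004), 1--43.

\bibitem{I79}
L.~Illusie,
{\it Complexe de de Rham-Witt et cohomologie cristalline},
Ann. Sci. E.N.S. {\bf 12}(1979), 501--661.

\bibitem{IR83}
L.~Illusie and M.~Raynaud,
{\it Les suites spectrales associ\'ees au complexe de de Rham-Witt},
Publ. Math. I.H.E.S. {\bf 57}(1983), 73--212.

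\bibitem{JSZ18}
U.~Jannsen, S.~Saito and Y.~Zhao,
{\it Duality for relative logarithmic de Rham-Witt sheaves and wildly ramified class field theory over finite fields},
arXiv:1611.08720.

\bibitem{KMSY21}
B.~Kahn, H.~Miyazaki, S.~Saito and T.~Yamazaki,
{\it Motives with modulus, I: Modulus sheaves with transfers for non-proper modulus pairs},
\'Epijournal G\'eom. Alg\'ebrique {\bf 5}(2021).

\bibitem{KMSY22}
B.~Kahn, H.~Miyazaki, S.~Saito and T.~Yamazaki,
{\it Motives with modulus, III: The categories of motives},
Ann. K-Theory {\bf 7}(2022), 119--178.

\bibitem{KSY16}
B.~Kahn, S.~Saito and T.~Yamazaki,
{\it Reciprocity sheaves} (with two appendices by K.~R\"ulling),
Compositio Math. {\bf 152}(2016), 1851--1898.

\bibitem{KM23a}
S.~Kelly and H.~Miyazaki,
{\it Hodge cohomology with a ramification filtration, I},
arXiv:2306.06838.

\bibitem{KM23b}
S.~Kelly and H.~Miyazaki,
{\it Hodge cohomology with a ramification filtration, II},
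arXiv:2306.06864.

\bibitem{K23}
J.~Koizumi,
{\it Blow-up invariance of cohomology theories with modulus},
arXiv:2306.14803v2.

\bibitem{KMS25}
J.~Koizumi, H.~Miyazaki and S.~Saito,
{\it Motivic homotopy theory with ramification filtrations},
arXiv:2504.02223.

\bibitem{KrM26}
A.~Krishna and S.~Majumder,
{\it Kato's ramification filtration via de Rham-Witt complex and applications},
arXiv:2601.12177.

\bibitem{MRS26}
A.~Merici, K.~R\"ulling and S.~Saito,
{\it A construction of tame sheaves and tame de Rham-Witt cohomology},
arXiv:2605.20858.

\bibitem{RR24}
F.~Ren and K.~R\"ulling,
{\it Duality for Hodge-Witt cohomology with modulus},
arXiv:2403.18763.

\bibitem{S24}
A.~Shiho,
{\it Blow-up invariance for Hodge-Witt sheaves with modulus},
arXiv:2405.07849.

\bibitem{T17}
H.~Tanaka,
{\it Vanishing theorems of Kodaira type for Witt canonical sheaves},
arXiv:1707.04036.

\end{thebibliography}
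\end{document}
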